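\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EU}{\mathrm{EUCP}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\dx}{\mathrm{Dix}}
\newcommand{\mg}{\mathrm{Mag}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\G}{\mathrm{Glimm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LS}{\mathcal{L}_{sa}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ds}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral conditions for Dixmier and Magajna elements]{A short proof of the spectral conditions for Dixmier and Magajna elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Archbold, Gogi\'c and Robert used numerical ranges and tracial states to determine which elements of a unital C*-algebra can be brought arbitrarily near the centre, either by unital completely positive elementary operators or by unitary mixing operators. We prove their two main theorems together, in full generality, from textbook facts. The averaging operators are replaced by their infinitesimal generators, which lift from quotients and can be patched by a central partition of unity. The argument also gives a formula for the distance to the centre, and it answers the two density questions raised by these authors.
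\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a unital $C^*$-algebra and $Z(A)$ is its centre. We write $\EU(A)$ for the set of \emph{unital completely positive elementary operators}
\[
\phi(b)=\sum_{j=1}^m x_j^*bx_j,\qquad\text{where } x_1,\dots,x_m\in A \text{ and } \sum_{j=1}^m x_j^*x_j=1.
\]
Among these are the convex combinations of inner automorphisms, or \emph{unitary mixing operators}, which form a subset $\Av(A)$. The norm closures of the orbits of $a\in A$ under $\EU(A)$ and $\Av(A)$ are its \emph{Magajna set} $M_A(a)$ and its \emph{Dixmier set} $D_A(a)$. Following \cite{AGR}, put
\begin{align*}
\mg(A)&:=\{a\in A: M_A(a)\cap Z(A)\neq\varnothing\},\\
\dx(A)&:=\{a\in A: D_A(a)\cap Z(A)\neq\varnothing\}.
\end{align*}

The equality $\dx(A)=A$ is the Dixmier property. Von Neumann algebras have it \cite{Dix}, and for simple $A$ Haagerup and Zsid\'o \cite{HZ} found that the only obstruction is the existence of two different tracial states. The general case was settled by Archbold, Robert and Tikuisis \cite{ART}, who built on work of Ozawa \cite{Oz} and of Ng, Robert and Skoufranis \cite{NRS}. The equality $\mg(A)=A$ was identified by Magajna \cite{Mag2} with weak centrality, the injectivity of $M\mapsto M\cap Z(A)$ on maximal ideals.

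Archbold, Gogi\'c and Robert took up the corresponding questions for a single element. Their main results \cite[Theorems~3.3 and~4.4]{AGR} give spectral conditions that are necessary and sufficient for $M_A(a)$, respectively $D_A(a)$, to lie at distance zero from $Z(A)$, and show that for selfadjoint $a$ the two sets then meet. The proofs produce a central element by Michael's selection theorem, after a semicontinuity argument that involves Helly's theorem. That $a$ can be averaged towards this element is then deduced from Magajna's description of the normal elements of $M_A(a)$ \cite[Theorem~4.1]{Mag1}, from the results on Dixmier sets in \cite[Theorems~4.4 and~4.12]{ART}, and from a distance formula for Magajna sets \cite[Lemma~3.6]{AGR}, which needs two more selections in the bidual.

In this paper we give one proof of both results (Theorems \ref{thm:mag} and \ref{thm:dix}) that uses none of these ingredients. It is based on the operators
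\begin{equation}\label{eq:L}
L_x(b):=x^*bx-\tfrac12(x^*xb+bx^*x).
\end{equation}
If $L$ is any finite sum of them, then $M_A(a)$ comes within $\|a+L(a)\|$ of zero, and so does $D_A(a)$ if the coefficients $x$ are selfadjoint (Lemma \ref{lem:cesaro}). The coefficients need not be unitary or normalized. They can therefore be lifted from quotients and multiplied by positive central elements, and a partition of unity reduces the problem to one Glimm quotient at a time. There, pure states supply suitable coefficients (Lemma \ref{lem:pure}), and only a trace can prevent us from making them selfadjoint (Lemma \ref{lem:sym}). No constants are lost, so we obtain the exact distance to the centre (Proposition \ref{prop:dist}). We also answer \cite[Problems~3.10 and~4.9]{AGR} affirmatively (Corollary \ref{cor:dense}).

Several ideas are borrowed. The operators \eqref{eq:L} are Lindblad's generators \cite{Lin}, and the link between selfadjoint coefficients and averages of automorphisms is known for matrix algebras from K\"ummerer and Maassen \cite{KM}. Lemma \ref{lem:cesaro} uses the telescoping sum of the mean ergodic theorem, and Lemma \ref{lem:pure} uses the excision technique of Akemann, Anderson and Pedersen \cite{AAP}. In Lemma \ref{lem:sym} we split the bidual and apply Dixmier's theorem to the finite summand, as in the proof of \cite[Theorem~1]{Oz}; our symmetrization on that summand resembles one in the proof of \cite[Theorem~2]{Oz}. On the properly infinite summand, where Ozawa invokes Halpern's theorem on the essential central range \cite{Hal}, the generators allow a short computation with isometries instead. The iteration for selfadjoint elements is modelled on the usual proofs of insertion and selection theorems (cf.\ \cite{Mic}). The necessity of the spectral conditions and the continuity assertion in Theorem \ref{thm:dix} are obtained essentially as in \cite{AGR}.

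\section{Preliminaries}

Ideals are closed and two-sided unless we say otherwise. For a unital $C^*$-algebra $B$, the symbols $\Max(B)$ and $T(B)$ stand for its maximal ideals and its tracial states, and $\Max^I(B)$ for the maximal ideals containing an ideal $I$. The numerical range of $b\in B$ is the compact convex set $W_B(b)$ of values taken at $b$ by the states of $B$. The bidual $B^{**}$ acts on the space of the universal representation.

Both $\EU(A)$ and $\Av(A)$ are convex, closed under composition, and contain the identity. Their members are contractions that fix $Z(A)$ pointwise and leave every ideal invariant.

A \emph{Glimm ideal} of $A$ is the ideal generated by a maximal ideal of $Z(A)$. It is proper: the corresponding character of $Z(A)$ extends to a state of $A$, which annihilates it by the Cauchy--Schwarz inequality. So the set $\G(A)$ of Glimm ideals can be identified with the compact Hausdorff space $\Max(Z(A))$. The Gelfand transform becomes an isomorphism $z\mapsto\widehat z$ of $Z(A)$ onto $C(\G(A))$, with $z+N=\widehat z(N)1+N$. For $b\in A$,
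\begin{equation}\label{eq:glimm}
N\mapsto\|b+N\|\ \text{ is upper semicontinuous},\qquad \|b\|=\sup_{N\in\G(A)}\|b+N\|.
\end{equation}
Indeed, the function in question is the infimum of the continuous functions $N\mapsto\|b-\sum_j(z_j-\widehat z_j(N)1)a_j\|$, taken over finite families $z_j\in Z(A)$, $a_j\in A$. The norm formula holds because an irreducible representation is scalar on $Z(A)$ and so annihilates a Glimm ideal.

Besides the Hahn--Banach theorem and Kaplansky's density theorem, we use four classical facts.

\begin{itemize}
\item[(F1)] If $\pi$ is a faithful unital representation of $B$ and $b\in B$, then $\{\langle\pi(b)\xi,\xi\rangle:\|\xi\|=1\}$ is dense in $W_B(b)$. (This set is convex by the Toeplitz--Hausdorff theorem, and convex combinations of vector states are $w^*$-dense in the state space \cite[Section~4.3]{KR}.)
\item[(F2)] If $\omega$ is a pure state of $B$, every element of $\ker\omega$ has the form $v+w^*$ with $v,w\in B$ and $\omega(v^*v)=\omega(w^*w)=0$ \cite[Proposition~3.13.6]{Ped}.
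\item[(F3)] A von Neumann algebra is the direct sum of a finite one and a properly infinite one, either of which may be absent. A properly infinite von Neumann algebra contains a sequence of isometries with pairwise orthogonal ranges \cite[Section~6.3]{KR}.
\item[(F4)] A finite von Neumann algebra $R$ has a unital positive linear map $E\colon R\to Z(R)$, the centre-valued trace, such that $E(bc)=E(cb)$ and $E(b)\in D_R(b)$ for all $b,c\in R$ \cite[Sections~8.2 and~8.3]{KR}.
\end{itemize}

\section{The cones $\LL(A)$ and $\LS(A)$}

Let $\LL(A)$ consist of the finite sums of operators $L_x\colon A\to A$ with $x\in A$, and let $\LS(A)$ consist of those sums in which every $x$ is selfadjoint. All these operators vanish on $Z(A)$. For positive $e\in Z(A)$ we have $eL_x=L_{e^{1/2}x}$. Thus both sets are convex cones, stable under multiplication by positive central elements.

Two identities will be used repeatedly. First, if $p=\sum_jx_j^*x_j$ is central, then
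\begin{equation}\label{eq:sum}
\sum_jL_{x_j}(b)=\sum_jx_j^*bx_j-pb.
\end{equation}
Second, if $y=h_1+ih_2$ with $h_1,h_2$ selfadjoint, then
\begin{equation}\label{eq:par}
y^*by+yby^*=2(h_1bh_1+h_2bh_2),\qquad\text{and hence}\qquad L_y+L_{y^*}=2(L_{h_1}+L_{h_2}).
\end{equation}

\begin{lemma}\label{lem:cesaro}
Let $b\in A$ and $L\in\LL(A)$. Then $\ds(0,M_A(b))\leq\|b+L(b)\|$. If $L\in\LS(A)$, then also $\ds(0,D_A(b))\leq\|b+L(b)\|$.
\end{lemma}

\begin{proof}
Write $L=\sum_{j=1}^mL_{x_j}$. For small $t>0$ put $y_j:=(1-tx_j^*x_j)^{1/2}$ and define $\phi_t\in\EU(A)$ by
\[
\phi_t(c):=\frac1m\sum_{j=1}^m\big(y_jcy_j+t\,x_j^*cx_j\big).
\]
If the $x_j$ are selfadjoint, then the elements $y_j+it^{1/2}x_j$ are unitary, so $\phi_t\in\Av(A)$ by \eqref{eq:par}. Since $y_j=1-\frac t2x_j^*x_j+O(t^2)$,
\[
b_t:=b+\frac mt\big(\phi_t(b)-b\big)\longrightarrow b+L(b)\qquad(t\to0).
\]
The mean $\sigma_n:=\frac1n\sum_{k=0}^{n-1}\phi_t^k$ lies in $\EU(A)$, and it lies in $\Av(A)$ if $\phi_t$ does. By telescoping,
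\[
\sigma_n(b)=\sigma_n(b_t)-\frac m{nt}\big(\phi_t^n(b)-b\big),\qquad\text{so}\qquad\|\sigma_n(b)\|\leq\|b_t\|+\frac{2m\|b\|}{nt}.
\]
Let $n\to\infty$ and then $t\to0$.
\end{proof}

The next two lemmas produce operators $L$ for which $b+L(b)$ is small. In both, $B$ is a unital $C^*$-algebra, $b\in B$ and $r>0$.

\begin{lemma}\label{lem:pure}
Suppose that $\ds(0,W_{B/M}(b+M))<r$ for every $M\in\Max(B)$. Then there are $x_1,\dots,x_m\in B$ with
\[
\sum_jx_j^*x_j=1\qquad\text{and}\qquad\Big\|\sum_jx_j^*bx_j\Big\|<r.
\]
In particular, $\|b+L(b)\|<r$ for some $L\in\LL(B)$.
\end{lemma}

\begin{proof}
Fix $M\in\Max(B)$. An irreducible representation of the simple algebra $B/M$ is faithful, so (F1) gives a pure state $\omega$ of $B$ that vanishes on $M$ and has $|\omega(b)|<r$. Choose $\delta>0$ with $|\omega(b)|+2\delta<r$. By (F2),
\[
b=\omega(b)1+v+w^*,\qquad\text{where }h:=v^*v+w^*w\text{ satisfies }\omega(h)=0.
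\]
Let $c_M:=(\delta^21-h)_+\in B$, and let $p_M\in B^{**}$ be the spectral projection of $h$ for $[0,\delta^2]$. Then $\omega(c_M)\geq\omega(\delta^21-h)=\delta^2$, while $\|vp_M\|\leq\delta$ and $\|wp_M\|\leq\delta$. Consequently
\[
c_M\notin M,\qquad p_Mc_M=c_M,\qquad\|p_Mbp_M\|<r.
\]

No maximal ideal contains all the elements $c_M$. As $B$ is unital, the algebraic ideal they generate is $B$, say $1=\sum_{j=1}^mg_jc_{M_j}y_j$ with $g_j,y_j\in B$. The column with entries $c_{M_j}y_j$ is thus left invertible, so $s:=\sum_jy_j^*c_{M_j}^2y_j$ is invertible. Put $x_j:=c_{M_j}y_js^{-1/2}$. Then $\sum_jx_j^*x_j=1$ and $p_{M_j}x_j=x_j$, whence
\[
\Big\|\sum_jx_j^*bx_j\Big\|=\Big\|\sum_jx_j^*(p_{M_j}bp_{M_j})x_j\Big\|\leq\max_j\|p_{M_j}bp_{M_j}\|<r.
\]
For the last assertion take $L=\sum_jL_{x_j}$ and use \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:sym}
In addition to the hypothesis of Lemma \ref{lem:pure}, suppose that $|\tau(b)|<r$ for every $\tau\in T(B)$. Then $\|b+L(b)\|<r$ for some $L\in\LS(B)$.
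\end{lemma}

\begin{proof}
Consider the convex cone $C:=\{L(b):L\in\LS(B)\}$ and its $w^*$-closure $\overline C$ in $B^{**}$. It is enough to find an element of norm less than $r$ in $b+\overline C$. For if $b+C$ missed the open ball of radius $r$ about $0$, the Hahn--Banach theorem would give $f\in B^*$ of norm one with $\operatorname{Re}f\geq r$ on $b+C$, and hence on $b+\overline C$.

By Kaplansky's theorem, each selfadjoint $h\in B^{**}$ is the strong limit of a bounded net of selfadjoint elements of $B$, so $L_h(b)\in\overline C$. Therefore, by \eqref{eq:par},
\begin{equation}\label{eq:inC}
L_y(b)+L_{y^*}(b)\in\overline C\qquad(y\in B^{**}).
\end{equation}
Use (F3) to write $1=p+q$, where $p,q$ are central projections, $pB^{**}$ is finite and $qB^{**}$ is properly infinite. We shall find $b_p\in pB^{**}$ and $b_q\in qB^{**}$, both of norm less than $r$, such that $b_p-pb$ and $b_q-qb$ lie in $\overline C$. Then $b_p+b_q$ lies in $b+\overline C$ and has norm less than $r$, as needed. If a summand is absent, the corresponding element is taken to be $0$.

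\emph{The finite summand.} Let $E$ be its centre-valued trace, and choose a character $\chi$ of its centre with $|\chi(E(pb))|=\|E(pb)\|$. Since $c\mapsto\chi(E(pc))$ is a tracial state of $B$, we have $\|E(pb)\|<r$. By (F4), some convex combination $\sum_jt_ju_j^*bu_j$, with the $u_j$ unitary in $pB^{**}$, has norm less than $r$. Put $y_{jk}:=(t_jt_k)^{1/2}u_ju_k^*$ and
\[
b_p:=\sum_{j,k}y_{jk}^*by_{jk}=\sum_kt_ku_k\Big(\sum_jt_ju_j^*bu_j\Big)u_k^*.
\]
Then $\|b_p\|<r$. By \eqref{eq:sum}, $b_p-pb=\sum_{j,k}L_{y_{jk}}(b)$, and this lies in $\overline C$ by \eqref{eq:inC} because $y_{jk}^*=y_{kj}$.

\emph{The properly infinite summand.} Take $x_1,\dots,x_m$ from Lemma \ref{lem:pure} and put $b':=\sum_jx_j^*bx_j$. By (F3) there are $s_1,s_2,\ldots\in qB^{**}$ with $s_n^*s_n=q$ and with pairwise orthogonal ranges. By \eqref{eq:sum} and \eqref{eq:inC}, applied to the elements $x_js_n$,
\[
s_n^*b's_n-qb+\sum_{j=1}^mL_{s_n^*x_j^*}(b)\in\overline C.
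\]
The orthogonality of the ranges gives $s_n^*\to0$ strongly. So the bounded sequences $(s_n^*x_j^*)_n$ tend strongly to $0$, and \eqref{eq:L} shows that the last sum tends to $0$ in the $w^*$-topology. Any $w^*$-cluster point $b_q$ of $(s_n^*b's_n)_n$ therefore satisfies $b_q-qb\in\overline C$. It belongs to $qB^{**}$, and $\|b_q\|\leq\|b'\|<r$.
\end{proof}

\section{The sets $\mg(A)$ and $\dx(A)$}

Fix $a\in A$. In the notation of \cite{AGR}, let
\[
\Psi_a(N):=\bigcap_{M\in\Max^N(A)}W_{A/M}(a+M)\qquad(N\in\G(A)),
\]
and let $Y$ be the set of Glimm ideals $N$ with $T(A/N)\neq\varnothing$.

\begin{theorem}[Theorem~3.3 of \cite{AGR}]\label{thm:mag}
Of the following assertions, the last two are equivalent and follow from the first.
\begin{itemize}
\item[(i)] $a\in\mg(A)$.
\item[(ii)] $\ds(M_A(a),Z(A))=0$.
\item[(iii)] None of the sets $\Psi_a(N)$, $N\in\G(A)$, is empty.
\end{itemize}
When $a=a^*$, all three are equivalent.
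\end{theorem}

\begin{theorem}[Theorem~4.4 of \cite{AGR}]\label{thm:dix}
Of the following assertions, the last two are equivalent and follow from the first.
\begin{itemize}
\item[(i)] $a\in\dx(A)$.
\item[(ii)] $\ds(D_A(a),Z(A))=0$.
\item[(iii)] None of the sets $\Psi_a(N)$, $N\in\G(A)\setminus Y$, is empty, and some function $f_a\colon Y\to\C$ satisfies
\[
\tau(a+N)=f_a(N)\in\Psi_a(N)\qquad(N\in Y,\ \tau\in T(A/N)).
\]
\end{itemize}
Under {\rm(iii)}, the function $f_a$ is unique and continuous. When $a=a^*$, all three assertions are equivalent.
\end{theorem}

We treat the theorems together, with the following notation.
\begin{itemize}
\item In the \emph{Magajna case}, $K:=M_A(a)$, $\Lambda:=\LL(A)$, and $\FF_N$ is the family of sets $W_{A/M}(a+M)$ with $M\in\Max^N(A)$.
\item In the \emph{Dixmier case}, $K:=D_A(a)$, $\Lambda:=\LS(A)$, and $\FF_N$ consists of the same sets together with the singletons $\{\tau(a+N)\}$, $\tau\in T(A/N)$.
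\end{itemize}
In either case, (iii) says exactly that $\bigcap\FF_N\neq\varnothing$ for every $N\in\G(A)$. Put
\[
d_N(\lambda):=\sup_{F\in\FF_N}\ds(\lambda,F)\qquad(\lambda\in\C).
\]
This function is $1$-Lipschitz and $d_N(\lambda)\geq|\lambda|-\|a\|$, so it attains its minimum. Its zero set is $\bigcap\FF_N$.

Both theorems will be read off from the next proposition. Its first formula is a version of \cite[Lemma~3.6]{AGR} and \cite[Theorem~4.12]{ART} for the case in which one of the two elements is central.

\begin{proposition}\label{prop:dist}
In both cases,
\begin{align}
\ds(K,z)&=\sup_{N\in\G(A)}d_N(\widehat z(N))\qquad(z\in Z(A)),\label{eq:d1}\\
\ds(K,Z(A))&=\sup_{N\in\G(A)}\ \min_{\lambda\in\C}d_N(\lambda).\label{eq:d2}
\end{align}
\end{proposition}

\begin{proof}
For each $F\in\FF_N$ there is a state $\omega$ of $A$ that vanishes on $N$ and maps $K$ into $F$. If $F=W_{A/M}(a+M)$, any state vanishing on $M$ will do, since its compositions with members of $\EU(A)$ are again such states. If $F=\{\tau(a+N)\}$, take the trace induced by $\tau$, which is constant on $D_A(a)$. As $\omega(z)=\widehat z(N)$ for $z\in Z(A)$, we get $\ds(\widehat z(N),F)\leq\ds(K,z)$. This proves ``$\geq$'' in both formulas.

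For the opposite inequality, let $r$ exceed the right-hand side of the formula to be proved. For each $N$ choose $z_N\in Z(A)$ with $d_N(\widehat z_N(N))<r$, taking $z_N=z$ for \eqref{eq:d1} and a suitable scalar for \eqref{eq:d2}. Apply Lemma \ref{lem:pure} in the Magajna case, or Lemma \ref{lem:sym} in the Dixmier case, to the image of $a-z_N$ in $A/N$. Lift the coefficients of the resulting operator to $A$, keeping selfadjoint ones selfadjoint. This gives $L^N\in\Lambda$ such that
\[
b_N:=a-z_N+L^N(a)\qquad\text{satisfies}\qquad\|b_N+N\|<r.
\]
By \eqref{eq:glimm}, the sets $U_N:=\{N':\|b_N+N'\|<r\}$ form an open cover of $\G(A)$. Take a finite subcover $(U_{N_j})_j$ and positive elements $e_j\in Z(A)$ with sum $1$ such that $\widehat e_j$ vanishes outside $U_{N_j}$. Put
\[
z':=\sum_je_jz_{N_j}\in Z(A),\qquad L:=\sum_je_jL^{N_j}\in\Lambda.
\]
Then $(a-z')+L(a-z')=\sum_je_jb_{N_j}$. In each Glimm quotient this element becomes a convex combination of elements of norm less than $r$, so its norm is at most $r$ by \eqref{eq:glimm}. Lemma \ref{lem:cesaro}, applied to $a-z'$, yields $\ds(K,z')\leq r$. This proves \eqref{eq:d2}. It also proves \eqref{eq:d1}, since there $z'=z$.
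\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mag} and \ref{thm:dix}]
The implication (i) $\Longrightarrow$ (ii) holds by definition, and (ii) $\Longleftrightarrow$ (iii) follows from \eqref{eq:d2}. Assume these two conditions from now on, and choose $w_n\in Z(A)$ with $\ds(K,w_n)\leq2^{-n}$. By \eqref{eq:d1},
\begin{equation}\label{eq:wn}
d_N(\widehat w_n(N))\leq2^{-n}\qquad(N\in\G(A),\ n\geq1).
\end{equation}
In the Dixmier case, $f_a$ is determined by the equation $f_a(N)=\tau(a+N)$. By \eqref{eq:wn} it is the uniform limit of the functions $\widehat w_n|_Y$, so it is continuous.

It remains to prove (i) when $a=a^*$. Then $K$ consists of selfadjoint elements, so we may replace each $w_n$ by its real part. Define $z_1:=w_1$, and let $\widehat z_{n+1}$ be the pointwise median of the three continuous real functions
\[
\widehat z_n-2^{-n},\qquad\widehat w_{n+1},\qquad\widehat z_n+2^{-n}.
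\]
Then $\|z_{n+1}-z_n\|\leq2^{-n}$, so $(z_n)_n$ converges to some $z\in Z(A)$.

We check by induction that $d_N(\widehat z_n(N))\leq2^{-n}$ for all $N$, the case $n=1$ being part of \eqref{eq:wn}. Each $F\in\FF_N$ is a real interval $[\alpha,\beta]$. At the point $N$, the first two of the three functions are at most $\beta+2^{-n-1}$, by the induction hypothesis and \eqref{eq:wn}. Likewise the last two are at least $\alpha-2^{-n-1}$. The median therefore obeys both bounds, which completes the induction. In the limit $d_N(\widehat z(N))=0$ for all $N$. Since $K$ is closed, \eqref{eq:d1} gives $z\in K$.
\end{proof}

For general $a$, condition (ii) is strictly weaker than (i) \cite[Examples~3.7 and~4.8]{AGR}. Problems~3.10 and~4.9 of \cite{AGR} ask whether every element satisfying (ii) is at least a limit of elements satisfying (i). The telescoping sum in Lemma \ref{lem:cesaro} shows that it is.

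\begin{corollary}\label{cor:dense}
For every $a\in A$,
\[
\ds(a,\mg(A))=\ds(M_A(a),Z(A)),\qquad\ds(a,\dx(A))=\ds(D_A(a),Z(A)).
\]
Hence the conditions {\rm(iii)} of Theorems \ref{thm:mag} and \ref{thm:dix} describe the norm closures of $\mg(A)$ and $\dx(A)$, respectively.
\end{corollary}

\begin{proof}
Given $\phi\in\EU(A)$ and $z\in Z(A)$, put $a':=a-\phi(a)+z$. Then
\[
\frac1n\sum_{k=0}^{n-1}\phi^k(a')=z+\frac{a-\phi^n(a)}n\longrightarrow z.
\]
So $a'\in\mg(A)$, and $\|a-a'\|=\|\phi(a)-z\|$. Conversely, if $a'\in A$ and $z\in M_A(a')\cap Z(A)$, then $\ds(M_A(a),z)\leq\|a-a'\|$, because the members of $\EU(A)$ are contractions. This proves the first equality. Replacing $\EU(A)$ by $\Av(A)$ proves the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A.~Akemann, J.~Anderson and G.~K.~Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

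\bibitem{AGR} R.~J.~Archbold, I.~Gogi\'c and L.~Robert, \emph{Local variants of the Dixmier property and weak centrality for $C^*$-algebras}, arXiv:2106.00098 (2021). Results are numbered as in the arXiv version.

\bibitem{ART} R.~J.~Archbold, L.~Robert and A.~Tikuisis, \emph{The Dixmier property and tracial states for $C^*$-algebras}, J. Funct. Anal. \textbf{273} (2017), 2655--2718.

\bibitem{Dix} J.~Dixmier, \emph{Les anneaux d'op\'erateurs de classe finie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{66} (1949), 209--261.

\bibitem{HZ} U.~Haagerup and L.~Zsid\'o, \emph{Sur la propri\'et\'e de Dixmier pour les $C^*$-alg\`ebres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 173--176.

\bibitem{Hal} H.~Halpern, \emph{Essential central range and selfadjoint commutators in properly infinite von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{228} (1977), 117--146.

\bibitem{KR} R.~V.~Kadison and J.~R.~Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vols. I and II, Academic Press, 1983 and 1986.

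\bibitem{KM} B.~K\"ummerer and H.~Maassen, \emph{The essentially commutative dilations of dynamical semigroups on $M_n$}, Comm. Math. Phys. \textbf{109} (1987), 1--22.

\bibitem{Lin} G.~Lindblad, \emph{On the generators of quantum dynamical semigroups}, Comm. Math. Phys. \textbf{48} (1976), 119--130.

\bibitem{Mag1} B.~Magajna, \emph{$C^*$-convexity and the numerical range}, Canad. Math. Bull. \textbf{43} (2000), 193--207.

\bibitem{Mag2} B.~Magajna, \emph{On weakly central $C^*$-algebras}, J. Math. Anal. Appl. \textbf{342} (2008), 1481--1484.

\bibitem{Mic} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem{NRS} P.~W.~Ng, L.~Robert and P.~Skoufranis, \emph{Majorization in $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5725--5759.

\bibitem{Oz} N.~Ozawa, \emph{Dixmier approximation and symmetric amenability for $C^*$-algebras}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 349--374.

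\bibitem{Ped} G.~K.~Pedersen, \emph{$C^*$-Algebras and their Automorphism Groups}, Academic Press, 1979.

\end{thebibliography}

\end{document}
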